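\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{table}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\bbG}{\mathbb G}
\newcommand{\bbP}{\mathbb P}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\proj}{proj}

\begin{document}
\title{Which Coxeter matroids must satisfy strong exchange?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Borovik, Gelfand and White asked whether the minuscule types are exactly those in which every Coxeter matroid has the strong exchange property. We determine all types in which this happens, for every finite Coxeter group and every parabolic subgroup. We also determine all flag varieties having a set of equations whose tropicalisation characterises strong Coxeter matroids.
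\end{abstract}

\section{Introduction}

Any two bases of a matroid can trade a pair of elements so that both remain bases. For the matroid of a linear space, this symmetric exchange can be read off a quadratic Pl\"ucker relation: a sum that vanishes cannot have exactly one nonzero term. It is a basic and fortunate fact that the conclusion survives for matroids that come from no linear space.

Replacing the Grassmannian by another flag variety $\bbG/\bbP$ leads to \emph{Coxeter matroids}. Their \emph{type} is a finite Coxeter group $W$ together with a nonempty set $K$ of nodes of its diagram, namely the nodes omitted from the parabolic subgroup. A Coxeter matroid of this type is a subset $M$ of the orbit of the weight $\lambda_K=\sum_{i\in K}\lambda_i$ whose convex hull has all its edges in root directions. Symmetric exchange has a direct translation: $M$ is \emph{strong} if any two of its points are separated by the mirror of a reflection that carries both of them into $M$.

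Not every Coxeter matroid is strong. In Open Problem 6.16.1 of their book \cite{BGW03}, Borovik, Gelfand and White asked whether all Coxeter matroids of a given type are strong if and only if the type is minuscule. Calvert, Dermenjian, Fink and Smith \cite{CDFS25} pointed out that the cube is an exception to the ``if'' direction. They also proved that, for minuscule $\bbP$, the strong Coxeter matroids are the solutions of the tropicalisations of suitable quadrics of $\bbG/\bbP$. This leaves two questions. In which types is strong exchange automatic? And how far beyond the minuscule case can equations characterise it? We answer both completely. Nodes are numbered as in Bourbaki.

\begin{theorem}\label{thm:A}
Let $W$ be an irreducible finite Coxeter group. Every Coxeter matroid of type $(W,K)$ is strong if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $W$ has type $A$, $D$ or $E$, and $K$ is a single minuscule node;
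\item[(b)] $W$ has type $BC_n$ and $K=\{1\}$;
\item[(c)] $W$ is dihedral and $K$ is a single node;
\item[(d)] $W$ has type $A_{n-1}$ and $K=\{k,l\}$ with $k<l$, where
\[ k=1,\qquad\text{or}\quad l=n-1,\qquad\text{or}\quad (k,l)=(2,3),\qquad\text{or}\quad (k,l)=(n-3,n-2). \]
\end{enumerate}
\end{theorem}

Thus the expectation of Borovik, Gelfand and White is exactly right in types $D_n$ ($n\ge4$) and $E$. Its ``only if'' direction is right for all maximal parabolic subgroups in rank at least three. The exceptions to that direction are some polygons and the two-step flag matroids in (d).

For the second question we use the generalised Pl\"ucker coordinates of $\bbG/\bbP$, recalled in Section~\ref{ss:real}. These are the coordinates of \cite{CDFS25} when $\bbP$ is minuscule, and the usual multiprojective ones in type~$A$.

\begin{theorem}\label{thm:B}
Let $\bbG$ be a simply connected simple complex group and $\bbP$ a parabolic subgroup of type $(W,K)$. The following are equivalent.
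\begin{enumerate}
\item[(i)] Every Coxeter matroid realisable in $\bbG/\bbP$ is strong.
\item[(ii)] There is a set $Q$ of equations of $\bbG/\bbP$ such that a support satisfies the tropicalisations of $Q$ if and only if it is the support of a strong Coxeter matroid.
\item[(iii)] There is such a set $Q$ consisting of quadrics.
\item[(iv)] $(W,K)$ is listed in Theorem~\ref{thm:A}, or $\bbG=\mathrm{Spin}(2n+1)$ and $K=\{n\}$.
\end{enumerate}
\end{theorem}

Outside this list, then, the theorem of \cite{CDFS25} has no counterpart in any degree, because strong exchange already fails at points of the variety.

Section~\ref{s:background} gives background and shows that a failure of strong exchange in a \emph{slice} of an orbit is inherited by the whole orbit. Section~\ref{s:strong} proves strong exchange in the listed types. Section~\ref{s:bad} constructs a short list of obstructions, all of rank at most six, and locates one of them in a slice of every other type. These two sections have parallel subsections, and Table~\ref{table:where} indexes their results. Section~\ref{s:proofs} assembles the theorems. No computer calculation is used.

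\begin{table}[ht]
\centering
\begin{tabular}{l|l|l}
Groups & Strong exchange holds & Strong exchange fails\\ \hline
Dihedral & Lemma~\ref{l:polygon} & Proposition~\ref{p:badI}\\
$A_{n-1}$ & Propositions~\ref{p:1l} and~\ref{p:23} & Proposition~\ref{p:badA}\\
$B_n$, $C_n$, $D_n$ & Proposition~\ref{p:BCD} & Propositions~\ref{p:badBC} and~\ref{p:badD}\\
$E_6$, $E_7$, $E_8$, $F_4$ & Proposition~\ref{p:E} & Proposition~\ref{p:badEF}\\
$H_3$, $H_4$ & never & Proposition~\ref{p:badH}
\end{tabular}
\caption{Where each part of the classification is proved.}\label{table:where}
\end{table}

\subsection{Comparison to other work}

The closest work is \cite{CDFS25}. We follow its formulation of the open problem (Question 2.4 there). Its Theorem 1.1, with the comparison of exchange axioms for $\Delta$-matroids in \cite{CDFS26}, supplies the equations in the minuscule cases of Theorem~\ref{thm:B}.

We claim no priority for parts (a) and (b) of Theorem~\ref{thm:A}. Ordinary matroids are strong by Brualdi's theorem \cite{Bru69}, and even $\Delta$-matroids by Wenzel's \cite{Wen93}. Cross polytopes are treated in \cite{CDFS25}, and our Lemma~\ref{l:two} is the argument given there in type-free form. Gross, K\"uhn and Luber \cite{GKL25} relate strong exchange to matroid subdivisions in all minuscule types; see also \cite{Cor26} for $E_6$. In type $E_7$ they conjecture, for valuated Coxeter matroids, that the relations between vertices at distance two imply the relation between antipodal vertices. We need only the unvaluated antipodal exchange, and we prove it by hand in Proposition~\ref{p:E}. We do not consider valuations.

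That strong exchange is a proper restriction on Coxeter matroids goes back to \cite{BGW98}. Failures for $\Delta$-matroids and for flag matroids appear in \cite{BGW03}, so Examples~\ref{ex:A3} and~\ref{ex:cube} are included only to have explicit realisations. What is new, to our knowledge, is the positive result (d), the remaining obstructions in rank at least three, and the two classifications.

A related result concerns the two ends of a Bruhat interval. The generalised lifting property of Tsukerman and Williams \cite{TW15} gives a single reflection moving both ends inwards, and Caselli and Sentinelli \cite{CS17} showed that it holds exactly in finite simply laced groups. Theorem~\ref{thm:A} shows that the answer is much more restrictive for arbitrary pairs of points in arbitrary Coxeter matroids. For tropical equations of flag matroids, see \cite{BEZ21}.

\section{Coxeter matroids}\label{s:background}

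\subsection{Types and exchanges}

Let $W$ be a finite reflection group in a Euclidean space, with roots $\Phi$, simple roots $\alpha_i$, simple reflections $s_i$ and fundamental weights $\lambda_i$. Write $s_\alpha$ for the reflection in a root $\alpha$, and put $O=W\lambda_K$. A \emph{Coxeter matroid} of type $(W,K)$ is a nonempty set $M\subseteq O$ such that each edge of $\conv M$ is parallel to a root. An \emph{exchange} for distinct $A,B\in M$ is a reflection $s_\alpha$ with
\[ (A,\alpha)>0>(B,\alpha)\qquad\text{and}\qquad s_\alpha A,\ s_\alpha B\in M. \]
We call $M$ \emph{strong} if every pair of distinct points has an exchange, and call a type \emph{strong} if all its Coxeter matroids are.

Replacing $\lambda_K$ by any combination $\sum_{i\in K}c_i\lambda_i$ with $c_i>0$ changes neither the Coxeter matroids \cite[Theorem 6.3.1]{BGW03} nor the exchanges. So every nonzero orbit has a type. As all points of $O$ have the same length, two of them differ by a nonzero multiple of a root $\alpha$ only if $s_\alpha$ swaps them. In that case $s_\alpha$ is an exchange for the pair.

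For $i\in K$ let $M_i=\{w\lambda_i: w\lambda_K\in M\}$. We call $(M_i)_{i\in K}$ the \emph{support} of $M$. More generally, a \emph{support} is any tuple of nonempty subsets of the orbits $W\lambda_i$, $i\in K$.

\begin{lemma}\label{l:support}
If $M$ is a Coxeter matroid, then $M=\{w\lambda_K: w\lambda_i\in M_i\text{ for all }i\in K\}$.
\end{lemma}
\begin{proof}
The walls of the normal fan of $\conv M$ lie in mirrors, so $h(\xi)=\max_{A\in M}(A,\xi)$ is linear on each closed chamber. If $w\lambda_i\in M_i$ then $h(w\lambda_i)\ge(\lambda_K,\lambda_i)$. If this holds for all $i\in K$, then $h(w\lambda_K)\ge(\lambda_K,\lambda_K)$, and $w\lambda_K\in M$ by Cauchy--Schwarz. The other inclusion is clear.
\end{proof}

\begin{remark}
If $W=W'\times W''$, the same linearity gives $h(\xi',\xi'')=h(\xi',0)+h(0,\xi'')$. Hence every Coxeter matroid is a product, and it is strong exactly when both factors are. So Theorem~\ref{thm:A} settles the reducible case too.
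\end{remark}

\subsection{Realisations and tropical equations}\label{ss:real}

Suppose $\Phi$ is the root system of $\bbG$. For $\gamma\in W\lambda_i$, the weight space of weight $\gamma$ in the irreducible module $V_{\lambda_i}$ is a line. The corresponding coordinates $p_\gamma$, for $i\in K$, are the \emph{generalised Pl\"ucker coordinates} on $\bbG/\bbP\subseteq\prod_{i\in K}\proj(V_{\lambda_i})$. For $x\in\bbG/\bbP$ the set
\[ M(x)=\{w\lambda_K: p_{w\lambda_i}(x)\ne0\text{ for all }i\in K\} \]
is a Coxeter matroid \cite{GS87}. These are the \emph{realisable} ones. Equivalently, $M(x)$ records the nonzero coordinates of extremal weight of $x\in\proj(V_\lambda)$, for any dominant $\lambda$ of type $K$, because those coordinates are monomials in the $p_{w\lambda_i}$.

An \emph{equation} of $\bbG/\bbP$ is a multihomogeneous polynomial in the $p_\gamma$ that vanishes on it. A support \emph{satisfies the tropicalisation} of a polynomial if the number of monomials all of whose variables lie in the support is not one. The nonzero coordinates of a point $x$ form a support that satisfies the tropicalisation of every equation.

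We say $(\Phi,K)$ is \emph{obstructed} if some realisable Coxeter matroid of this type is not strong. This notion distinguishes $B_n$ from $C_n$.

\subsection{Slices}

Let $U$ be a subspace spanned by roots, and let $W_U$ be the reflection group of $\Phi\cap U$. For $A\in O$ we call $W_UA$ a \emph{slice} of $O$. It is a translate of the $W_U$-orbit of the projection of $A$ to $U$, and so has a type when this projection is nonzero. For instance, suppose $U$ is spanned by the simple roots in a subdiagram $J$, and $(A,\alpha_j)\ge0$ for $j\in J$. Then the type is given by the nodes $j\in J$ with $(A,\alpha_j)>0$. A slice need not be a face of $\conv O$.

\begin{lemma}\label{l:slice}
If the type of some slice of $O$ is not strong, then the type of $O$ is not strong. If the type of some slice is obstructed, then the type of $O$ is obstructed.
\end{lemma}
\begin{proof}
A Coxeter matroid $M\subseteq W_UA$ for $W_U$ is also one for $W$. If $s_\alpha\in W$ is an exchange in $M$, then $\alpha$ is parallel to a difference of points of $M$, so $\alpha\in U$. This proves the first claim.

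For the second, let $\mathbb L$ be generated by the root subgroups for $\Phi\cap U$, and let $v\in V_{\lambda_K}$ have weight $A$. The root vector of $\alpha$ kills $v$ whenever $(A,\alpha)\ge0$. So $v$ is a highest weight vector for some Borel subgroup of $\mathbb L$, and $\mathbb L[v]\subseteq\bbG/\bbP$ is the flag variety of $\mathbb L$ with the type of the slice. The weights of the $\mathbb L$-module generated by $v$ lie in $\conv(W_UA)$, which meets $O$ only in $W_UA$. Hence a point of $\mathbb L[v]$ has the same Coxeter matroid for $\mathbb L$ as for $\bbG$.
\end{proof}

\section{Types in which strong exchange holds}\label{s:strong}

\subsection{Dihedral groups}

\begin{lemma}\label{l:polygon}
If $W$ is dihedral and $|K|=1$, every nonempty subset of $O$ is a strong Coxeter matroid.
\end{lemma}
\begin{proof}
Here $O$ is a regular polygon with symmetry group $W$, so any two vertices are swapped by a reflection.
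\end{proof}

\subsection{Flag matroids (type $A$)}

We use Brualdi's theorem \cite{Bru69} in the following form. For bases $I,J$ of a matroid, call $(x,y)\in(I\setminus J)\times(J\setminus I)$ a \emph{symmetric pair} if $I-x+y$ and $J-y+x$ are bases. Then every element of $I\triangle J$ belongs to a symmetric pair. In particular $(A_{n-1},\{k\})$ is strong.

Now let $K=\{k,l\}$ with $k<l$, on a ground set $E$ of size $n$. The points of $O$ are the vectors $e_I+e_{I'}\in\{0,1,2\}^E$ for $I\subset I'$ of sizes $k$ and $l$, and we write them as $(I,I')$. A Coxeter matroid of this type is the set of all $(I,I')$ such that $I$ is a basis of $N$ and $I'$ is a basis of $N'$. Here $N$ and $N'$ are any matroids of ranks $k$ and $l$ such that $N$ is a \emph{quotient} of $N'$, meaning that every flat of $N$ is a flat of $N'$ \cite[Chapter 1]{BGW03}. Equivalently, no cocircuit of $N$ meets a circuit of $N'$ in exactly one element.

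The reflections are the transpositions $(x\,y)$, and the mirror of $(x\,y)$ separates $A$ from $B$ when $(A_x-A_y)(B_x-B_y)<0$. The map $A\mapsto 2e_E-A$, which we call \emph{duality}, shows that the type $\{k,l\}$ is strong if and only if $\{n-l,n-k\}$ is.

\begin{proposition}\label{p:1l}
The types $(A_{n-1},\{1,l\})$ and $(A_{n-1},\{k,n-1\})$ are strong.
\end{proposition}
\begin{proof}
By duality it suffices to treat the first. The loops of $N$ form a flat $F$ of $N'$, and $M$ consists of the pairs $(a,I)$ with $I$ a basis of $N'$ and $a\in I\setminus F$. Suppose that distinct $A=(a,I)$ and $B=(b,J)$ in $M$ have no exchange.

A symmetric pair $(x,y)$ for $I,J$ with $x\ne a$ and $y\ne b$ would give the exchange $(x\,y)$, so there is none. Hence $a\ne b$. Also $a$ and $b$ do not both lie in $I\cap J$, or else $(a\,b)$ would be an exchange. So we may assume $a\notin J$.

Since $F$ is a flat and $a\notin F$, the circuit in $J+a$ contains some $z\in J\setminus F$. Then $J-z+a$ is a basis. If $z\in I$, then $(a\,z)$ is an exchange: it sends $A$ to $(z,I)$, and $B$ to $(b,J-z+a)$, or to $(a,J-b+a)$ when $z=b$. If $z\notin I$ and $z\ne b$, then the symmetric pair containing $z$ must be $(a,z)$, and again $(a\,z)$ is an exchange.

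Therefore $z=b$. Thus $b\notin I$, and $J-b+a$ is a basis. The same argument with $A$ and $B$ interchanged now shows that $I-a+b$ is a basis. So $(a\,b)$ is an exchange, a contradiction.
\end{proof}

\begin{proposition}\label{p:23}
The types $(A_{n-1},\{2,3\})$ and $(A_{n-1},\{n-3,n-2\})$ are strong.
\end{proposition}
\begin{proof}
Again we treat the first. Let $A=(I,I')$ and $B=(J,J')$ be distinct points of $M$, with $I'=I+a$ and $J'=J+b$. Fixing a coordinate at $2$ or at $0$ selects a face of $\conv M$, which is a Coxeter matroid on the remaining coordinates. So if $I\cap J\ne\varnothing$ we are done by Proposition~\ref{p:1l}, and we may also assume that $E=I'\cup J'$. If $|E|=4$, Proposition~\ref{p:1l} applies again. Hence we take $I\cap J=\varnothing$ and $|E|\in\{5,6\}$.

Suppose $|E|=6$. If $I+b$ and $J+a$ are bases of $N'$, then $(a\,b)$ is an exchange. Otherwise we may assume that $I$ spans $b$ in $N'$. Choose a symmetric pair $(x,b)$ for $I',J'$. Then $x\ne a$. The independent set $I-x+b$ spans $I$ in $N'$, hence in $N$, so it is a basis of $N$. Therefore $(x\,b)$ is an exchange.

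Suppose $|E|=5$. The dual $L$ of $N'$ has rank two. Write $[I;E\setminus I']$ for $(I,I')$, and write $xy\in N$ to mean that $\{x,y\}$ is a basis of $N$. The set
\[ D(x,y)=\{z: xz\in N,\ yz\in L\} \]
is either empty or the intersection of a cocircuit of $N$ with a circuit of $N'$. So it never has exactly one element. In particular, the graph $G$ of common bases of $N$ and $L$ has no vertex of degree one. Since $|I'\cap J'|=1$, there are two cases up to symmetry.

\emph{Case 1: $a=b$.} Label so that $A=[12;34]$, $B=[34;12]$ and $a=5$. If $5$ has a neighbour in $G$, say $2$, then $(1\,5)$ is an exchange. Otherwise $G$ has minimum degree at least two on $\{1,2,3,4\}$, so it contains a $4$-cycle. Hence it has a perfect matching of these vertices other than $\{12,34\}$, say $\{23,14\}$. Then $(1\,3)$ is an exchange.

\emph{Case 2: $a\in J$.} Label so that $A=[12;qb]$ and $B=[qa;12]$. For $\{i,j\}=\{1,2\}$, the following transpositions all separate $A$ from $B$, and
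\begin{align*}
(i\,a)\text{ is an exchange}&\iff ja\in G,\ iq\in N,\\
(i\,b)\text{ is an exchange}&\iff jb\in G,\ iq\in L,\\
(i\,q)\text{ is an exchange}&\iff jq\in G,\ ia\in N,\ ib\in L.
\end{align*}
Suppose none of them is. If $iq\in G$, then $ja,jb\notin G$; as $j$ does not have degree one, $jq\in G$. So $G$ contains both or neither of $1q$ and $2q$.

If it contains both, then no $i$ has $ia\in N$ and $ib\in L$. But $a$ is not a loop of $N$ and $b$ is not a loop of $L$, so each condition holds for some $i$. We may therefore assume $1a\notin N$ and $2b\notin L$. Then $D(1,2)=\{q\}$, a contradiction.

If it contains neither, then since $q$ is a loop of neither matroid we may assume $2q\in N$, $2q\notin L$, $1q\in L$ and $1q\notin N$. It follows that $1a,2b\notin G$. In $N$, the element $1$ is parallel to $q$, and $qa$ is a basis. So $1a\in N$, and hence $1a\notin L$. In the same way $2b\in L$, and hence $2b\notin N$. Then $D(2,1)=\{q\}$, a contradiction.
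\end{proof}

\subsection{Types $B$, $C$ and $D$}

In simply laced types we take roots of squared length $2$. In a minuscule orbit $(A,\alpha)\in\{0,\pm1\}$ for every root $\alpha$, and $|A-B|^2$ is an even integer, equal to $2$ exactly when $A-B$ is a root.

\begin{lemma}\label{l:two}
Let $M$ be a Coxeter matroid of simply laced minuscule type, and let $A,B\in M$ satisfy $|A-B|^2=4$. Then $M$ contains another pair with sum $A+B$, and $A,B$ have an exchange.
\end{lemma}
\begin{proof}
Every $C\in O$ satisfies $|C-A|^2+|C-B|^2\ge4$. The points attaining equality maximise $(C,A+B)$, so they are the vertices of a face $F$ of $\conv O$. Let $C$ be such a vertex other than $A$ and $B$. Then $\alpha=A-C$ and $C-B$ are orthogonal roots, so $(A,\alpha)=1$ and $(B,\alpha)=-1$. Thus $C=s_\alpha A$, and $C'=A+B-C=s_\alpha B$ is also a vertex of $F$.

The same reasoning applies to the pair $C,C'$. Measured from the centre $(A+B)/2$, the vertices of $F$ are therefore unit vectors, any two of which are opposite or orthogonal. If $A,B$ were the only opposite pair in $M\cap F$, pairing with minus the sum of the other vectors in $M\cap F$ would expose $\conv\{A,B\}$ as an edge of $\conv M$. This is impossible, as $A-B$ is not parallel to a root. So $M$ contains some pair $s_\alpha A,s_\alpha B$ as above.
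\end{proof}

\begin{proposition}\label{p:BCD}
In type $(BC_n,\{1\})$ every nonempty subset of $O$ is a strong Coxeter matroid. The minuscule types of $D_n$ are strong.
\end{proposition}
\begin{proof}
For $K=\{1\}$ we have $O=\{\pm e_i\}$. In type $BC_n$ any two of these points are swapped by a reflection. In type $D_n$ the antipodal pairs are covered by Lemma~\ref{l:two}. For the two spin nodes, Coxeter matroids are even $\Delta$-matroids. Wenzel's theorem \cite[Theorem 1]{Wen93} says that for feasible sets $I,J$ and $x\in I\triangle J$ there is $y\in(I\triangle J)-x$ with $I\triangle\{x,y\}$ and $J\triangle\{x,y\}$ feasible. This is an exchange.
\end{proof}

\subsection{The exceptional groups}

\begin{proposition}\label{p:E}
The minuscule types of $E_6$ and $E_7$ are strong.
\end{proposition}
\begin{proof}
In type $E_6$ the points of $O$ have squared length $4/3$, so $|A-B|^2\le4$ and Lemma~\ref{l:two} suffices. In type $E_7$ they have squared length $3/2$, and only the case $B=-A$ remains. If $M$ contains another antipodal pair $\pm C$, choose the sign so that $(A,C)=\frac12$. Then $A-C$ is a root, and its reflection is an exchange. So we suppose that $\pm A$ is the only antipodal pair in $M$, and seek a contradiction.

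Let $\Gamma=\{x\in O:(x,A)=\frac12\}$, and call a triple in $\Gamma$ with sum $A$ a \emph{line}. Two points of $\Gamma$ lie on a line exactly when their inner product is $-\frac12$. There are $27$ points and $45$ lines, five through each point. This is the classical configuration of lines and tritangent planes of a cubic surface \cite{Cox40}. Partition $\Gamma$ into
\[ X=\Gamma\cap M,\qquad Y=\Gamma\cap(-M),\qquad Z=\Gamma\setminus(X\cup Y). \]
For $w\in\Gamma$, let $t_X(w)$ count the lines through $w$ whose other two points are in $X$, and define $t_Y(w)$ likewise. The pairs in $O$ with sum $A-w$ are $\{A,-w\}$ and the five pairs completing $w$ to a line. Applying Lemma~\ref{l:two} to $M$ and to $-M$ gives
\begin{equation}\label{eq:notone}
t_X(w)+[w\in Y]\ne1,\qquad t_Y(w)+[w\in X]\ne1.
\end{equation}

\emph{Step 1: for each $w\in\Gamma$, some point of $M$ is orthogonal to the root $\theta=A-w$.} Otherwise every point of $X\cup Y$ equals $w$ or is collinear with $w$. The inner products of $w$ with the points of a line sum to $\frac12$, so every line inside $X\cup Y$ then passes through $w$. An edge of $\conv M$ at $A$ ends at some $x\in X$. By \eqref{eq:notone} there is a line $\{x,y,y'\}$ with $y,y'\in Y$, and we may assume $y\ne w$. By \eqref{eq:notone} again there is a line $\{y,x',x''\}$ with $x',x''\in X$. These distinct lines both contain $y$ and $w$, which is impossible.

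\emph{Step 2: $t_X(w)\ge1$ and $t_Y(w)\ge1$ for all $w\in\Gamma$.} By symmetry, suppose $t_Y(w)=0$. Then $w\notin X$ by \eqref{eq:notone}, so no pair in $M$ has sum $-\theta$. The roots orthogonal to $\theta$ form a system $D_6$. In a suitable orthonormal basis $e_1,\dots,e_6$ of $\theta^\perp$, the orbit $O$ consists of the $24$ points $\pm\theta/2\pm e_i$ and $32$ of the points $(\pm\frac12,\dots,\pm\frac12)$, and $A=\theta/2+e_1$. Put
\[ U_\pm=\bigl\{u\in\{e_1,-e_1,\dots,e_6,-e_6\}:\ u\pm\theta/2\in M\bigr\}. \]
Our assumptions say that $U_+\cap(-U_-)=\{e_1\}$ and that $U_-$ contains no two opposite vectors.

Let $\sigma\in M\cap\theta^\perp$. If $\sigma_1=-\frac12$, then $|A-\sigma|^2=4$, and Lemma~\ref{l:two} gives
\[ \sigma+e_1-u\in M\cap\theta^\perp\quad\text{for some }u\in U_+\setminus\{\pm e_1\}. \]
If $\sigma_1=\frac12$, the same lemma applied to $-A$ and $\sigma$ gives
\[ \sigma-e_1-u\in M\cap\theta^\perp\quad\text{for some }u\in U_-\setminus\{\pm e_1\}. \]
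Starting from the point given by Step 1, we can alternate these two moves forever. Let $\xi$ be the sum of the vectors in $U_-\setminus\{-e_1\}$. The first move does not increase $(\sigma,\xi)$, since $-u\notin U_-$. The second decreases it by $1$. This contradicts the finiteness of $M$.

\emph{Step 3: counting lines.} By Step 2 and \eqref{eq:notone}, we have $t_X\ge2$ outside $Y$ and $t_Y\ge2$ outside $X$. Sort the lines according to the parts containing their three points. We obtain these lower bounds on their numbers:
\[
\begin{array}{cccccc}
XXX&YYY&XYY&YXX&ZXX&ZYY\\ \hline
2|X|/3&2|Y|/3&|X|&|Y|&2|Z|&2|Z|
\end{array}
\]
The bounds sum to $45+\frac73|Z|$. So $Z=\varnothing$ and every bound is exact. Counting incidences at points of $X$ now gives $5|X|=2|X|+|X|+2|Y|$, so $|X|=|Y|$. But $|X|+|Y|=27$ is odd.
\end{proof}

\section{Obstructions from homogeneous spaces}\label{s:bad}

Each example below specifies a Coxeter matroid $M$ and two of its points $A,B$. We list all mirrors separating them, and check that each reflection moves $A$ or $B$ out of $M$.

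\subsection{Dihedral groups}

\begin{proposition}\label{p:badI}
For $m\ge4$ the type $(I_2(m),\{1,2\})$ is not strong. For the root systems $B_2=C_2$ and $G_2$ it is obstructed.
\end{proposition}
\begin{proof}
Take the orbit to be a regular $2m$-gon with vertices labelled by $\mathbb Z/2m$. The reflections are $j\mapsto c-j$ for odd $c$, so chords joining vertices of opposite parity are parallel to roots. Thus $M=\{-1,0,1,4\}$ is a Coxeter matroid. Only the mirrors with $c=\pm1$ separate $-1$ from $1$. They send this pair to $\{0,2\}$ and $\{0,-2\}$, and $\pm2\notin M$.

Labelling $O$ by $W$, the same reasoning applies to any $M$ that contains $s_1$ and $s_2$ but neither $s_1s_2$ nor $s_2s_1$. To realise such an $M$, take $x=\exp(\sum_{\beta>0}c_\beta f_\beta)\bbP$, where $f_\beta$ is a root vector for $-\beta$. Normalise so that $p_{\lambda_i}(x)=1$. If $\langle\lambda_i,\beta^\vee\rangle=1$, then $p_{\lambda_i-\beta}(x)$ is a nonzero multiple of $c_\beta$ plus a polynomial in the $c_\gamma$ with $\gamma$ of smaller height. Now
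\[ s_i\lambda_i=\lambda_i-\alpha_i,\qquad s_2s_1\lambda_1=\lambda_1-s_2\alpha_1,\qquad s_1s_2\lambda_2=\lambda_2-s_1\alpha_2, \]
and for $m\ge4$ the roots $\alpha_1,\alpha_2,s_2\alpha_1,s_1\alpha_2$ are distinct. Set $c_{\alpha_1}=c_{\alpha_2}=1$. Choosing the other parameters in order of height, we can make $p_{s_2s_1\lambda_1}(x)=p_{s_1s_2\lambda_2}(x)=0$.
\end{proof}

\subsection{Flag matroids (type $A$)}

\begin{example}[$A_3$, $K=\{1,2,3\}$]\label{ex:A3}
Consider the flag
\[ \langle(1,0,1,1)\rangle\subset\langle(1,0,1,1),(0,1,1,0)\rangle\subset\{x_2-x_3+x_4=0\} \]
in $\CC^4$. An ordering $abcd$ of $\{1,2,3,4\}$ lies in $M$ exactly when $a\ne2$, $\{a,b\}\ne\{1,4\}$ and $d\ne1$. Let $A=1234$ and $B=3412$. Four transpositions separate them, and none is an exchange:
\[ (1\,3)B=(2\,4)A=1432,\qquad(1\,4)A=4231,\qquad(2\,3)B=2413. \]
\end{example}

\begin{example}[$A_5$, $K=\{2,4\}$]\label{ex:222}
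The row space of the first of the matrices
\[ R=\begin{pmatrix}1&0&-1&1&0&0\\0&1&1&0&0&1\end{pmatrix},\qquad
S=\begin{pmatrix}1&0&1&0&0&-1\\0&1&0&0&1&-1\end{pmatrix} \]
lies in the kernel of the second. For this flag, $(I,I')\in M$ exactly when $I$ indexes independent columns of $R$ and $E\setminus I'$ indexes independent columns of $S$. In the notation $[I;E\setminus I']$, take $A=[12;56]$ and $B=[34;12]$. The separating transpositions are $(i\,j)$ with $i\le2<j$. For each, the table names one of $A,B$ and a dependent pair in its image.
\[
\begin{array}{c|cccc}
&j=3&j=4&j=5&j=6\\ \hline
i=1&B:14\text{ in }R&B:24\text{ in }S&A:25\text{ in }R&A:26\text{ in }R\\
i=2&B:13\text{ in }S&B:14\text{ in }S&A:15\text{ in }R&A:25\text{ in }S
\end{array}
\]
\end{example}

\begin{example}[$A_6$, $K=\{3,4\}$]\label{ex:313}
Take the spans of the first three rows and of all four rows of
\[ \begin{pmatrix}1&1&0&0&1&0&0\\1&0&1&0&0&1&1\\1&0&0&1&0&0&1\\1&1&1&0&0&0&1\end{pmatrix}, \]
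with matroids $N$ and $N'$. The sets $25$, $36$, $127$ are dependent in $N$, and $157$, $347$, $1345$ are dependent in $N'$. Both $A=(123,1234)$ and $B=(456,4567)$ lie in $M$. The separating transpositions are $(i\,j)$ with $i\le3<j$. Each puts one of these dependent sets inside the corresponding member of a flag:
\[
\begin{array}{c|cccc}
&j=4&j=5&j=6&j=7\\ \hline
i=1&B:157&A:25&A:36&A:347\\
i=2&B:25&A:1345&A:36&A:347\\
i=3&B:36&A:25&B:347&A:127
\end{array}
\]
\end{example}

\begin{proposition}\label{p:badA}
Every type $(A_{n-1},K)$ not listed in Theorem~\ref{thm:A} is obstructed.
\end{proposition}
\begin{proof}
Permuting any subset of the coordinates of $\lambda_K$ gives a slice, to which we apply Lemma~\ref{l:slice}. If $|K|\ge3$, then $\lambda_K$ has four distinct coordinates, and we use Example~\ref{ex:A3}. If $K=\{k,l\}$, its three coordinate values have multiplicities $k$, $l-k$ and $n-l$. Outside (d), either these are at least $2,2,2$, or they are at least $3,1,3$. We use Example~\ref{ex:222} or Example~\ref{ex:313} accordingly.
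\end{proof}

\subsection{Types $B$, $C$ and $D$}

We give an isotropic subspace as the row space of a matrix with columns $c_i$ and $c_{\bar\imath}$, written as linear forms in variables $x,y,z$ indexing the rows. Isotropy means that $\sum c_ic_{\bar\imath}=0$ in type $D$, that $c_0^2+\sum c_ic_{\bar\imath}=0$ in type $B$, where there is an extra column $c_0$, and that $\sum c_i\wedge c_{\bar\imath}=0$ in type $C$. We abbreviate a weight such as $-e_1+e_3$ to $\bar13$. It lies in $M$ exactly when the corresponding columns are independent.

\begin{example}[$D_4$, $B_3$ and $C_3$, $K=\{2\}$]\label{ex:adjoint}
In type $D_4$ take
\[ (c_1,c_2,c_3,c_4)=(x+y,\ x,\ y,\ y),\qquad(c_{\bar1},c_{\bar2},c_{\bar3},c_{\bar4})=(x,\ -x,\ -x-y,\ y), \]
with $A=12$ and $B=\bar13$. The separating roots, each with an image of $A$ or $B$ lying outside $M$, are:
\[
\begin{array}{ccccc}
e_1+e_2&e_1-e_3&e_2-e_3&e_1+e_4&e_1-e_4\\ \hline
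\rule{0pt}{2.6ex}A\mapsto\bar1\bar2&B\mapsto1\bar3&B\mapsto\bar12&B\mapsto34&B\mapsto3\bar4
\end{array}
\]
Deleting $c_4$ and $c_{\bar4}$ gives an isotropic plane of type $C_3$. Replacing them by $c_0=y$ gives one of type $B_3$. In both cases the separating mirrors are the first three above and $e_1^\perp$, whose reflection sends $A$ to $\bar12\notin M$.
\end{example}

\begin{example}[$D_4$, $K=\{3,4\}$]\label{ex:D4}
Here $\lambda_K=e_1+e_2+e_3$, and $\bbG/\bbP$ parametrises isotropic $3$-spaces. Take
\[ (c_1,c_2,c_3,c_4)=(x,\ y,\ z,\ x+y),\qquad(c_{\bar1},c_{\bar2},c_{\bar3},c_{\bar4})=(z-y,\ x,\ y,\ -z), \]
with $A=123$ and $B=\bar1\bar24$. The corresponding table is:
\[
\begin{array}{cccccc}
e_1+e_2&e_1+e_3&e_2+e_3&e_1-e_4&e_2-e_4&e_3-e_4\\ \hline
\rule{0pt}{2.6ex}B\mapsto124&A\mapsto\bar12\bar3&A\mapsto1\bar2\bar3&B\mapsto1\bar2\bar4&B\mapsto\bar12\bar4&A\mapsto124
\end{array}
\]
\end{example}

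\begin{example}[$C_3$, $K=\{3\}$]\label{ex:cube}
Take $(c_1,c_2,c_3)=(x,y,z)$ and
\[ (c_{\bar1},c_{\bar2},c_{\bar3})=(x+y+z,\ x+y-z,\ x-y+z). \]
Then $M=\{123,\bar123,1\bar23,12\bar3,\bar1\bar2\bar3\}$ is the $\Delta$-matroid of \cite[Example 2.5]{CDFS25}. It has just one antipodal pair, and no reflection swaps that pair. As reflections preserve antipodality, the pair has no exchange.
\end{example}

\begin{proposition}\label{p:badBC}
Let $n\ge3$. The type $(C_n,K)$ is obstructed unless $K=\{1\}$. The type $(B_n,K)$ is obstructed unless $K=\{1\}$ or $K=\{n\}$.
\end{proposition}
\begin{proof}
We slice along coordinate subspaces. If $|K|\ge2$, then $\lambda_K$ has two distinct positive coordinates, and Proposition~\ref{p:badI} applies. If $K=\{k\}$ with $1<k<n$, it has three coordinates $1,1,0$, and Example~\ref{ex:adjoint} applies. For $(C_n,\{n\})$ use Example~\ref{ex:cube}.
\end{proof}

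\begin{proposition}\label{p:badD}
For $n\ge4$, every non-minuscule type $(D_n,K)$ is obstructed.
\end{proposition}
\begin{proof}
Write $\lambda_K=(x_1,\dots,x_n)$, so that $x_1\ge\dots\ge x_{n-1}\ge|x_n|$. The type is non-minuscule exactly when $x_2>0$ and $x_1>|x_n|$. The slice on the coordinates $1,2,3,n$ inherits these inequalities, so we may assume $n=4$.

Up to triality, $K$ is $\{2\}$, $\{3,4\}$ or $\{1,3,4\}$, or it contains $\{1,2\}$. The first two cases are Examples~\ref{ex:adjoint} and~\ref{ex:D4}. In the third, $O$ contains $(2,1,0,-1)$, and the roots $e_i-e_j$ give a slice with the type of Example~\ref{ex:A3}. In the last, $x_1>x_2>x_3\ge0$, and the system $D_3=A_3$ on the first three coordinates gives such a slice.
\end{proof}

\subsection{The exceptional groups}

\begin{proposition}\label{p:badEF}
Every non-minuscule type of $E_6$, $E_7$, $E_8$ or $F_4$ is obstructed.
\end{proposition}
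\begin{proof}
Suppose that $(E_n,K)$ is not obstructed. We first make two observations.
\begin{itemize}
\item $\lambda_K$ is not a root. Otherwise $\alpha_4\in O$, and the slice through $\alpha_4$ for the subdiagram $\{2,3,4,5\}$ has type $(D_4,\{2\})$.
\item $K\ne\{1,n\}$. Otherwise $s_1\lambda_K=-\lambda_1+\lambda_3+\lambda_n$. The slice through this point for the subdiagram $\{2,\dots,n\}$, of type $D_{n-1}$, is then not minuscule.
\end{itemize}
By Proposition~\ref{p:badD}, $K$ meets each subdiagram of type $D$ in either nothing or one of its minuscule nodes. For $n=6$, the subdiagrams $\{1,\dots,5\}$ and $\{2,\dots,6\}$ leave only $K=\{1\},\{6\},\{2\},\{1,6\}$. The last two are excluded by the observations, as $\lambda_2$ is a root. For $n=7$, the subdiagrams $E_6$ and $D_6$ leave $K\subseteq\{1,7\}$. Here $\lambda_1$ is a root, so $K=\{7\}$. For $n=8$, the subdiagrams $E_7$ and $D_7$ leave $K=\{8\}$, but $\lambda_8$ is a root.

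In $F_4$, the subdiagrams $(1,2,3)$ and $(4,3,2)$ have types $B_3$ and $C_3$. Applying Proposition~\ref{p:badBC} to the second, we may assume $K\subseteq\{1,4\}$. If $K=\{1\}$, then $O$ is the set of long roots, and has a slice of type $(B_3,\{2\})$. If $K=\{4\}$, it is the set of short roots, and has a slice of type $(C_3,\{2\})$. If $K=\{1,4\}$, then $s_1\lambda_K=-\lambda_1+\lambda_2+\lambda_4$ lies in a slice of type $(C_3,\{1,3\})$. All three slices are obstructed.
\end{proof}

\begin{proposition}\label{p:badH}
No type of $H_3$ or $H_4$ is strong.
\end{proposition}
\begin{proof}
First let $O$ be the vertex set of the icosahedron or the dodecahedron. Let $M$ consist of a vertex $A$, its neighbours, and $-A$. Then $\conv M$ is a bipyramid. Each edge avoiding $-A$ has its ends swapped by a reflection. An edge from $-A$ to a neighbour $C$ of $A$ has direction $A+C$, which is the axis of a half-turn. Since $-1\in W$, this too is a root direction. So $M$ is a Coxeter matroid. Its only antipodal pair is $\pm A$, and $A$ is not parallel to a root. Hence this pair has no exchange.

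In any other orbit of $H_3$, a point $A$ lies on at most two mirrors. There are six five-fold axes, and each of the fifteen mirrors contains two of them. So for some five-fold axis, none of the mirrors containing it contains $A$. The plane perpendicular to this axis gives a slice of type $(I_2(5),\{1,2\})$, and Proposition~\ref{p:badI} applies.

Finally, a nonzero orbit of $H_4$ spans the ambient space. Some point of it therefore has nonzero projection to the span of the subdiagram $H_3$, and Lemma~\ref{l:slice} applies.
\end{proof}

\section{Proofs of the main theorems}\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The listed types are strong by Section~\ref{s:strong}. By the classification of irreducible finite Coxeter groups, every other type is covered by one of the propositions in Section~\ref{s:bad}. For the group $BC_n$ we use the root system $C_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
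Section~\ref{s:bad} shows that every type outside (iv) is obstructed, so (i) implies (iv).

Assume (iv). If $\bbP$ is minuscule, then (iii) follows from \cite[Theorem 1.1]{CDFS25}, which gives quadrics of $\bbG/\bbP$ whose tropicalisations are satisfied exactly by the strong Coxeter matroids. In cases (b) and (c), every nonempty subset of $O$ is a strong Coxeter matroid, so we take $Q=\varnothing$. In case (d), take the quadratic Pl\"ucker relations of both Grassmannians together with the incidence relations
\[ \sum_{j\in J\setminus I}\pm\,p_{I+j}\,p_{J-j},\qquad|I|=k-1,\quad|J|=l+1. \]
The tropicalised Pl\"ucker relations say that the support consists of the bases of two matroids $N$ and $N'$. The tropicalised incidence relations then say that no cocircuit of $N$ meets a circuit of $N'$ in exactly one element. So the solutions are the supports of Coxeter matroids, all of which are strong by Theorem~\ref{thm:A}. Thus (iv) implies (iii), and (iii) plainly implies (ii).

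Assume (ii) and let $x\in\bbG/\bbP$. The nonzero coordinates of $x$ satisfy the tropicalisations of $Q$, so they form the support of a strong Coxeter matroid $M$. By Lemma~\ref{l:support}, $M(x)=M$. This proves (i).
\end{proof}

\begin{remark}
We have used the definition of strong exchange by reflections, which is the one in the open problem. For minuscule types, the introduction of \cite{CDFS25} restates it as follows: each segment $\conv\{A,B\}$ is parallel to a root, or is a diagonal of a parallelogram in $M$ with a side parallel to a root. A parallelogram inscribed in a sphere is a rectangle, so this condition implies strong exchange in every type. It holds in cases (a), (b) and (c) of Theorem~\ref{thm:A}. It fails in case (d), because $O$ then has a hexagonal slice of type $(A_2,\{1,2\})$, and a short diagonal of the hexagon violates it. So the types in which all Coxeter matroids satisfy the parallelogram condition are exactly (a), (b) and (c).
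\end{remark}

\end{document}
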